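\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\renewcommand{\Re}{\operatorname{Re}}

\title{A Short Proof of the Existence of Barnes Beta Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ostrovsky's theorem on the existence and L\'evy-Khinchine decomposition of
the Barnes beta distributions $\beta_{M,N}$ is proved directly from the
definition of the generalized gamma function. The alternating sum that
defines the Mellin transform is applied to the zeta function instead of the
log-gamma function. The resulting integral converges at $s=0,$ where it
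equals the L\'evy-Khinchine exponent. Neither a Malmst\'en-type formula nor
Bernoulli polynomials are used. The theorem is obtained for every positive
function of the Ruijsenaars class, all $0\leq M\leq N,$ and the full
half-plane $\Re(q)>-b_0.$
\end{abstract}

Why should an alternating product of Barnes multiple gamma functions
\cite{Barnes} be the Mellin transform of a probability distribution? For
Euler's gamma function one answer is the classical identity
\begin{equation}\nonumber
\frac{\Gamma(q+b_0)}{\Gamma(b_0)}\frac{\Gamma(b_0+b_1)}{\Gamma(q+b_0+b_1)}
=\exp\Bigl(\int_0^\infty (e^{-qt}-1)\,e^{-b_0t}\,
\frac{1-e^{-b_1t}}{1-e^{-t}}\,\frac{dt}{t}\Bigr),\quad \Re(q)>-b_0,
\end{equation}
which puts the moments of the beta distribution with parameters $b_0,b_1>0$
in L\'evy-Khinchine form. Ostrovsky \cite{Ost13} extended this identity to
multiple gamma functions, and to the more general gamma functions of
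Ruijsenaars \cite{Ruij}, and so constructed the Barnes beta distributions
$\beta_{M,N},$ $M\leq N.$ For Barnes' functions, the case $M=1$ belongs to
the theory of Dufresne \cite{Duf}, and the case $M=N=2$ arose from the
Selberg integral in \cite{OstSel}.

The contribution of this paper is a simpler proof of the Existence theorem
of \cite{Ost13} in its full generality. All the results in Section 2 are due
to Ostrovsky.

The proof in \cite{Ost13} has three ingredients. The first is the
Malmst\'en-type formula of \cite{Ruij}, which represents the log-gamma
function $L_M$ by an integral with $M+1$ counterterms built from generalized
Bernoulli polynomials. The second is a lemma on alternating sums of these
polynomials, which shows that the counterterms cancel. The third is the
standard correspondence between L\'evy measures and infinitely divisible
laws on $[0,\infty).$ The later accounts \cite{Ost16}, \cite{Ost18} also
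start from the Malmst\'en-type formula. For Barnes' functions one can start
from the Weierstrass product for $\Gamma_M$ instead and reduce to $M=0,$
confer Section 4 of \cite{Ost14}, but then the polynomial convergence
factors of the product have to be cancelled. Our proof dispenses with the
first two ingredients. It uses no formula for $L_M$ other than its
definition.

Our method is to change the order of two operations. The function $L_M$ is
the derivative at $s=0$ of a zeta function, whose defining integral diverges
there. We take the alternating sum first and differentiate afterwards. The
sum multiplies the integrand by $N+1$ factors that vanish at the origin, so
that the integral converges at $s=0$ and counterterms are never needed. It
remains to use the simple zero of $1/\Gamma(s).$ This last device is
familiar in zeta regularization. The closest instance known to us is the
proof of Theorem 2 of Kurokawa and Ochiai \cite{KurOch} on gamma functions
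of negative order. For integer order their setting corresponds to $f=1,$
$M=0<N,$ $b_1=\cdots=b_N=1$ in the notation below. We have not seen the
device applied to Barnes beta distributions.

The paper is organized as follows. Section 1 defines the generalized gamma
functions. Section 2 states the theorem and a corollary, and Section 3
illustrates the theorem. The proofs are in Section 4, and Section 5 is a
summary.

\section{Review of Multiple Gamma Functions}

Throughout, $M$ and $N$ are non-negative integers. We fix a function $f$ of
the Ruijsenaars class, which means that $f$ is analytic in the right
half-plane and near the origin and grows at most polynomially as
$t\to+\infty.$ Following \cite{Ruij} and \cite{Ost13}, the generalized zeta
and log-gamma functions are given for $\Re(w)>0$ by
\begin{align}
\zeta_M(s,w)&\triangleq\frac{1}{\Gamma(s)}\int_0^\infty
t^{s-M-1}e^{-wt}f(t)\,dt,\quad \Re(s)>M,\label{zeta}\\
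L_M(w)&\triangleq\partial_s\zeta_M(s,w)|_{s=0}.\label{L}
\end{align}
The definition \eqref{L} presupposes that $\zeta_M(\cdot,w)$ extends to a
meromorphic function on $\mathbb{C}$ that is regular at $s=0.$ For
completeness we recall the usual reason. If $e^{-wt}f(t)=\sum_k c_kt^k$ on a
disc of radius larger than $\delta>0,$ then
\begin{equation}\nonumber
\Gamma(s)\,\zeta_M(s,w)=\sum_{k=0}^\infty\frac{c_k\,\delta^{s+k-M}}{s+k-M}
+\int_\delta^\infty t^{s-M-1}e^{-wt}f(t)\,dt.
\end{equation}
The right-hand side is meromorphic with at most simple poles, while
$1/\Gamma(s)$ is entire and satisfies
\begin{equation}\label{zero}
\frac{1}{\Gamma(s)}=\frac{s}{\Gamma(s+1)}=s+O(s^2),\quad s\to0.
\end{equation}
The explicit form of the continuation will not be used.

The Barnes multiple gamma function with periods $a_1,\dots,a_M>0$ is
$\Gamma_M(w\,|\,a)=\exp L_M(w)$ for the choice
\begin{equation}\label{barnes}
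f(t)=\prod_{i=1}^M\frac{t}{1-e^{-a_it}}.
\end{equation}

\section{Barnes Beta Distribution}

From now on we assume, as in \cite{Ost13}, that $f(t)>0$ for $t\geq0$ and
that $b_0,\dots,b_N>0.$

\begin{definition}
For a function $h$ on the right half-plane and $\Re(q)>-b_0,$ put
\begin{align}
(\mathcal{S}_Nh)(q\,|\,b)&\triangleq\sum_{J\subseteq\{1,\dots,N\}}(-1)^{|J|}\,
h\Bigl(q+b_0+\sum_{j\in J}b_j\Bigr),\label{S}\\
\eta_{M,N}(q\,|\,b)&\triangleq\exp\Bigl((\mathcal{S}_NL_M)(q\,|\,b)
-(\mathcal{S}_NL_M)(0\,|\,b)\Bigr).\label{eta}
\end{align}
Let $\nu$ be the positive measure on $(0,\infty)$ with density
\begin{equation}\label{rho}
\rho(t)\triangleq e^{-b_0t}\prod_{j=1}^N(1-e^{-b_jt})\,\frac{f(t)}{t^{M+1}}.
\end{equation}
\end{definition}

\begin{theorem}[Existence]\label{main}
Let $M\leq N.$ There is a random variable $\beta_{M,N}(b)$ with values in
$(0,1]$ such that
\begin{equation}\label{mellin}
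{\bf E}\bigl[\beta_{M,N}(b)^q\bigr]=\eta_{M,N}(q\,|\,b),\quad \Re(q)>-b_0.
\end{equation}
Moreover, the law of $-\log\beta_{M,N}(b)$ on $[0,\infty)$ is infinitely
divisible, with L\'evy-Khinchine decomposition
\begin{equation}\label{LK}
{\bf E}\Bigl[\exp\bigl(-q\log\beta_{M,N}(b)\bigr)\Bigr]
=\exp\Bigl(\int_0^\infty(e^{qt}-1)\,\rho(t)\,dt\Bigr),\quad \Re(q)<b_0.
\end{equation}
\end{theorem}

The same argument gives the Structure and Positivity corollaries of
\cite{Ost13}. The latter was originally deduced from the asymptotic
expansion of $L_M,$ which we do not need either.

\begin{corollary}[Structure and Positivity]\label{structure}
For $M=N$ the law of $-\log\beta_{M,N}(b)$ is absolutely continuous. For
$M<N$ it is compound Poisson, and
\begin{equation}\label{atom}
-\log{\bf P}\bigl[\beta_{M,N}(b)=1\bigr]=\int_0^\infty\rho(t)\,dt
=(\mathcal{S}_NL_M)(0\,|\,b)>0.
\end{equation}
\end{corollary}

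\section{Examples}

\begin{example}
Let $M=N=0$ and $f=1.$ Then $\zeta_0(s,w)=w^{-s}$ and $L_0(w)=-\log w,$ so
that $\eta_{0,0}(q\,|\,b)=b_0/(q+b_0).$ The variable $-\log\beta_{0,0}(b)$
is exponential with rate $b_0,$ and its L\'evy-Khinchine decomposition is
Frullani's integral
\begin{equation}\nonumber
\log\frac{b_0}{q+b_0}=\int_0^\infty(e^{-qt}-1)\,e^{-b_0t}\,\frac{dt}{t}.
\end{equation}
\end{example}

\begin{example}
Let $f$ be as in \eqref{barnes}. For $M=N=1$ and $a_1=1,$ Lerch's formula
$\Gamma_1(w\,|\,1)=\Gamma(w)/\sqrt{2\pi}$ turns the theorem into the
identity with which we began. For $M=N=2$ and $a=(1,\tau),$ the case that
occurs in the Selberg integral, we get
\begin{equation}\nonumber
\eta_{2,2}(q\,|\,b)=\exp\Bigl(\int_0^\infty e^{-b_0t}\,
\frac{(e^{-qt}-1)(1-e^{-b_1t})(1-e^{-b_2t})}{t\,(1-e^{-t})(1-e^{-\tau t})}
\,dt\Bigr).
\end{equation}
Expanding the numerator gives eight terms, one for each double gamma factor
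of $\eta_{2,2}.$ Each term is of order $t^{-3}$ at the origin, but their sum
is bounded. The proof below keeps such terms together throughout.
\end{example}

\section{Proofs}

The theorem rests on the following identity.

\begin{lemma}[Main Lemma]\label{key}
Let $M\leq N$ and $\Re(q)>-b_0.$ Then
\begin{equation}\label{identity}
(\mathcal{S}_NL_M)(q\,|\,b)-(\mathcal{S}_NL_M)(0\,|\,b)
=\int_0^\infty(e^{-qt}-1)\,\rho(t)\,dt,
\end{equation}
and the integral converges absolutely.
\end{lemma}

\begin{proof}
The function $(e^{-qt}-1)\rho(t)$ is $O(t^{N-M}),$ hence bounded, as
$t\to0.$ It decays exponentially as $t\to\infty$ because $b_0>0$ and
$b_0+\Re(q)>0.$ Therefore
\begin{equation}\nonumber
I(s)\triangleq\int_0^\infty t^s\,(e^{-qt}-1)\,\rho(t)\,dt
\end{equation}
converges absolutely and is holomorphic for $\Re(s)>-1.$ For $h(w)=e^{-wt}$
the finite sum \eqref{S} equals $e^{-(q+b_0)t}\prod_{j=1}^N(1-e^{-b_jt}).$
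Hence \eqref{zeta} gives, for $\Re(s)>M,$
\begin{equation}\label{difference}
\bigl(\mathcal{S}_N\zeta_M(s,\cdot)\bigr)(q\,|\,b)
-\bigl(\mathcal{S}_N\zeta_M(s,\cdot)\bigr)(0\,|\,b)=\frac{I(s)}{\Gamma(s)}.
\end{equation}
Both sides are meromorphic for $\Re(s)>-1,$ so they also agree near $s=0.$
Differentiate at $s=0.$ The left-hand side becomes that of \eqref{identity}
by \eqref{L}, and the right-hand side becomes $I(0)$ by \eqref{zero}.
\end{proof}

What remains is the textbook construction of an infinitely divisible law
from its L\'evy measure, confer Section 3.2 of \cite{Kingman} or Chapter 3
of \cite{SteVHar}. This step is quoted in \cite{Ost13}. We write it out so
that the whole complex half-plane is visibly covered.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\nu_1$ be the restriction of $\nu$ to $(1,\infty),$ and let $\nu_k,$
$k\geq2,$ be its restriction to $(1/k,\,1/(k-1)].$ Each $\nu_k$ has finite
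mass $\lambda_k.$ Take independent variables $Y_k\geq0$ with the compound
Poisson laws $e^{-\lambda_k}\sum_{m\geq0}\nu_k^{*m}/m!.$ The sums
$X_n=Y_1+\cdots+Y_n$ increase to a limit $X\in[0,\infty],$ and summing the
exponential series gives
\begin{equation}\label{truncated}
{\bf E}\bigl[e^{zX_n}\bigr]
=\exp\Bigl(\int_{1/n}^\infty(e^{zt}-1)\,\rho(t)\,dt\Bigr),\quad \Re(z)<b_0.
\end{equation}
By Lemma \ref{key}, the right-hand side tends to $\eta_{M,N}(-z\,|\,b)$ as
$n\to\infty.$ Given $z,$ choose $r$ with $\max(0,\Re(z))<r<b_0.$ Monotone
convergence gives ${\bf E}[e^{rX}]=\eta_{M,N}(-r\,|\,b)<\infty,$ so $X$ is
almost surely finite. Since $|e^{zX_n}|\leq e^{rX},$ dominated convergence
gives
\begin{equation}\label{limit}
{\bf E}\bigl[e^{zX}\bigr]
=\exp\Bigl(\int_0^\infty(e^{zt}-1)\,\rho(t)\,dt\Bigr)
=\eta_{M,N}(-z\,|\,b),\quad \Re(z)<b_0.
\end{equation}
Put $\beta_{M,N}(b)\triangleq e^{-X}\in(0,1].$ Then \eqref{limit} is
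\eqref{mellin} for $z=-q$ and \eqref{LK} for $z=q.$ Finally, for any integer
$l\geq1,$ the same construction with $\nu/l$ in place of $\nu$ divides the
exponent in \eqref{limit} by $l.$ It thus yields a law on $[0,\infty)$ whose
$l$th convolution power has the characteristic function of $X.$ Hence $X$ is
infinitely divisible.
\end{proof}

\begin{proof}[Proof of Corollary \ref{structure}]
Let $\lambda=\int_0^\infty\rho(t)\,dt=\sum_k\lambda_k>0.$ As
$\rho(t)\sim f(0)\,b_1\cdots b_N\,t^{N-M-1}$ for $t\to0,$ we have
$\lambda<\infty$ exactly when $M<N.$ In either case
${\bf P}[X=0]=\prod_k{\bf P}[Y_k=0]=e^{-\lambda}.$

Let $M=N,$ so that almost surely some $Y_k$ is positive. The law of $Y_k$ is
absolutely continuous on $(0,\infty),$ and $Y_k$ is independent of $X-Y_k.$
Hence ${\bf P}[X\in A,\,Y_k>0]=0$ for every Borel set $A$ of Lebesgue
measure zero. Summing over $k$ gives ${\bf P}[X\in A]=0.$

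Let $M<N.$ Then $\nu$ is finite, so $X$ is compound Poisson by
\eqref{limit}. Now $\rho$ itself is bounded near the origin, and therefore
the identity
\begin{equation}\nonumber
\bigl(\mathcal{S}_N\zeta_M(s,\cdot)\bigr)(0\,|\,b)
=\frac{1}{\Gamma(s)}\int_0^\infty t^s\rho(t)\,dt
\end{equation}
extends from $\Re(s)>M$ to $\Re(s)>-1,$ just as \eqref{difference} did. Its
derivative at $s=0$ is $(\mathcal{S}_NL_M)(0\,|\,b)=\lambda,$ which proves
\eqref{atom}.
\end{proof}

\section{Conclusions}

We derived Ostrovsky's Existence theorem from the single identity
\eqref{difference}, which is the definition of the zeta function summed with
signs. Each hypothesis has one role. The inequality $M\leq N$ makes the
integral converge at the origin when $s=0,$ the condition $\Re(q)>-b_0$
makes it converge at infinity, and the positivity of $f$ and of
$b_1,\dots,b_N$ makes $\nu$ a positive measure. The Malmst\'en-type formula
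and the asymptotic expansion describe a single factor $\Gamma_M.$ Neither is
needed for the existence, infinite divisibility, or mass at $1$ of
$\beta_{M,N}.$

\end{document}
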